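\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The planar centroid inequality and the $\infty$-flow]
{Stability of the planar Busemann-Petty centroid inequality and convergence of the $\infty$-flow: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [Trans. Amer. Math. Soc. 368, 2016] Ivaki proved that the planar centro-affine $\infty$-flow makes origin-symmetric convex bodies round modulo $SL(2)$, and that the planar Busemann-Petty centroid inequality is stable in the Banach-Mazur distance. We give short and mutually independent proofs of both theorems. Convergence of the flow is derived from one monotonicity formula. Stability is derived from Parseval's identity, with no flow and no symmetrization. The argument replaces the exponents $1/8$ (general bodies) and $1/4$ (origin-symmetric bodies) by the optimal exponent $2/5$.
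\end{abstract}

\maketitle

\section{Introduction}
We work in the Euclidean plane $\mathbb{R}^2=\mathbb{C}$, with unit disk $B$ and area $V$. Let $\mathcal{K}^2$ be the class of \emph{convex bodies}, that is, compact convex sets with interior points. Let $\mathcal{K}^2_e$ consist of the origin-symmetric ones, and $\mathcal{F}^2_e$ of those which in addition are smooth and strictly convex. As in \cite{I}, this means that the boundary is $\mathcal{C}^\infty$ and has positive curvature $\mathcal{G}$.

With $h_K(y)=\max_{x\in K}\langle x,y\rangle$ denoting the support function, the centroid body $\Gamma K\in\mathcal{K}^2_e$ of $K\in\mathcal{K}^2$ is determined by
\[h_{\Gamma K}(y)=\frac{1}{V(K)}\int_K|\langle x,y\rangle|\,dx.\]
The planar case of the Busemann-Petty centroid inequality \cite{P} reads
\begin{equation}\label{e: BP}
\frac{V(\Gamma K)}{V(K)}\geq\left(\frac{4}{3\pi}\right)^2,
\end{equation}
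and its extremals are the origin-centered ellipses. Ivaki \cite{I} found that the left-hand side is monotone along the flow
\begin{equation}\label{e: flow}
\partial_th=-\frac{\mathcal{G}}{h^2}=-\frac{1}{h^2(h_{\theta\theta}+h)},\qquad h(\cdot,t)=h_{K_t},
\end{equation}
which is the case $p=\infty$ of Stancu's centro-affine normal flows \cite{S}. On this basis he proved two main theorems. Our purpose is to prove both of them more simply. The first concerns the flow.

\begin{thmA}
For each $K_0\in\mathcal{F}^2_e$, flow (\ref{e: flow}) has a unique maximal solution $\{K_t\}_{t\in[0,T)}\subset\mathcal{F}^2_e$. The time $T$ is finite, $V(K_t)\to0$ as $t\to T$, and there are $\Phi_t\in SL(2)$ such that $(\pi/V(K_t))^{1/2}\Phi_tK_t\to B$ in $\mathcal{C}^\infty$ as $t\to T$.
\end{thmA}

The proof in \cite{I} combines Tso's curvature estimate, the evolution of centroid bodies, a lemma of Petty on curvature images, the stability of (\ref{e: BP}), and a Harnack estimate. The flow was also studied by Wo, Wang and Qu \cite{WWQ}. The equation satisfied by the polar bodies is the conformal form of the affine flow, treated earlier by Ni and Zhu \cite{NZ}. They obtain long time existence by a compactness argument, and convergence, even at an exponential rate, from a family of $L^p$ curvature estimates.

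We use only the first variation of the centro-affine length. Monotone $p$-affine lengths, and bounds on the oscillation of a power of the curvature by their time derivatives, occur in Ivaki's work on the flows with finite $p$ \cite{I1,I2}. The observation here is that, for the power $3/4$, such a bound makes the solution H\"older continuous in time. Linear Schauder theory then gives all the regularity, and the same bound identifies the limit.

The second theorem involves the Banach-Mazur distance $d_{\mathcal{BM}}(K,B)$. This is the least $\lambda\geq1$ such that $K$ contains an ellipse $E$ and is contained in a translate of $\lambda E$.

\begin{thmB}
Let $\varepsilon>0$ and $K\in\mathcal{K}^2$. If $\frac{V(\Gamma K)}{V(K)}\leq\left(\frac{4}{3\pi}\right)^2(1+\varepsilon)$, then
\[d_{\mathcal{BM}}(K,B)\leq1+49\,\varepsilon^{2/5}.\]
\end{thmB}

In \cite{I} this is proved for small $\varepsilon$, with exponent $1/4$ for origin-symmetric bodies and $1/8$ in general. The exponent $2/5$ is optimal in both classes (Remark \ref{rem: sharp}) and, to our knowledge, new. Stability estimates in all dimensions were deduced by Nguyen \cite{N} and Mar\'in Sola \cite{M} from B\"or\"oczky's stability theorem for the Petty projection inequality \cite{B}. For the latter inequality, Lin and Wu \cite{LW} recently found the sharp estimate in terms of the symmetric difference.

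Our proof of Theorem B has three steps. First, we write the ratio in (\ref{e: BP}) exactly in terms of two deficits: the Blaschke-Santal\'o deficit of an origin-symmetric body $M$, and a weighted area of $K\triangle M$. This is Lutwak's passage from the projection inequality to the centroid inequality \cite{L}, carried out in the plane with the remainder kept. Second, we show that the first deficit controls the distance from $M$ to an ellipse. This fact is due to Ivaki \cite{I3}, whose proof uses the affine isoperimetric inequality, curvature images, and Groemer's stability theorem for mixed areas. We read it off from a Fourier series. The device of attaching to a positive function $f$ a phase with derivative $f^{-2}$ is known from magnetic interpolation inequalities on the circle; see \cite{DELL} and \cite[Appendix B]{CGL}. What we add is that the two lowest Fourier modes supply the ellipse. Third, a familiar estimate of the area of a cap turns the second deficit into inclusions. Inequality (\ref{e: BP}) is not assumed; it comes out of the proof.

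Section \ref{sec: background} lists the classical facts that we use. Section \ref{sec: basic} contains the monotonicity formula, and Section \ref{sec: long} the proof of Theorem A. Theorem B is proved in Section \ref{sec: stability}, which can be read directly after Section \ref{sec: background}.

\section{Background and notation}\label{sec: background}
A reference for the convex geometry below is \cite{Sch}. For $K\in\mathcal{K}^2_e$, let $\|\cdot\|_K$ be the norm with unit ball $K$. It is the support function of the polar body $K^\ast$. Put
\[f(\theta)=f_K(\theta):=\|e^{i\theta}\|_K.\]
This function is positive and $\pi$-periodic, and by the triangle inequality it is Lipschitz with $|f_\theta|\leq\max f$. The formulas for area in terms of the radial function and of the support function are
\begin{equation}\label{e: areas}
V(K)=\frac12\int_0^{2\pi}f^{-2}\,d\theta,\qquad V(K^\ast)=\frac12\int_0^{2\pi}(f^2-f_\theta^2)\,d\theta.
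\end{equation}
If $L\in\mathcal{K}^2_e$ has outer unit normal $\nu$ and arc-length element $d\ell$, then
\begin{equation}\label{e: Cauchy}
V(L)=\frac12\int_{\partial L}h_L(\nu)\,d\ell,\qquad\int_{\partial L}|\langle x,\nu\rangle|\,d\ell=4h_L(ix).
\end{equation}
The second identity is Cauchy's projection formula.

\begin{thm}[John, \cite{J}]
Every $K\in\mathcal{K}^2$ satisfies $d_{\mathcal{BM}}(K,B)\leq2$. If $K\in\mathcal{K}^2_e$, then $E\subseteq K\subseteq\sqrt2E$ for some origin-centered ellipse $E$.
\end{thm}
Hence every $K\in\mathcal{K}^2_e$ satisfies
\begin{equation}\label{e: product}
V(K)V(K^\ast)\leq2V(E)V(E^\ast)=2\pi^2,
\end{equation}
and if $V(K)=\pi$, then $\Phi K\subseteq\sqrt2B$ for some $\Phi\in SL(2)$.

For Theorem A we need, besides the maximum principle, two textbook facts on parabolic equations; see \cite[Chapter 15]{T} and \cite[Chapter IV]{LSU}. Here $\mathcal{C}^{k+\alpha}$ denotes the parabolic H\"older space, with $k\geq0$ and $0<\alpha<1$.
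\begin{enumerate}
\item[(P1)] \emph{Short time existence.} For smooth positive initial data on $\mathbb{S}^1$, the strictly parabolic equation $\partial_tf=f^4(f_{\theta\theta}+f)$ has a unique smooth positive solution on a maximal interval $[0,T)$, where $0<T\leq\infty$.
\item[(P2)] \emph{Interior Schauder estimate.} Let $w$ be a smooth solution of the linear equation $\partial_tw=q\,(w_{\theta\theta}+w)$ on $\mathbb{S}^1\times[t-2\sigma,t]$, where $q\geq1/\Lambda$ and $\|q\|_{\mathcal{C}^{k+\alpha}}\leq\Lambda$. Then the $\mathcal{C}^{k+2+\alpha}$ norm of $w$ on $\mathbb{S}^1\times[t-\sigma,t]$ is at most $C(k,\alpha,\sigma,\Lambda)\sup|w|$.
\end{enumerate}

\section{Basic properties of the flow}\label{sec: basic}
Parametrize the boundary of $K\in\mathcal{F}^2_e$ by $X=e^{i\theta}/f$, and set
\[ds:=f^{-2}d\theta,\qquad\kappa:=f^3(f_{\theta\theta}+f).\]
Then $X_s=(if-f_\theta)e^{i\theta}$, so that $\det(X,X_s)=1$ and $X_{ss}=-\kappa X$. Thus $ds$ and $\kappa$ are $SL(2)$-invariant. Since $h=1/|X_s|$ and $\mathcal{G}=\det(X_s,X_{ss})/|X_s|^3$ at the point $X$, the function $\kappa$ is the centro-affine curvature $\mathcal{G}/h^3$. By (\ref{e: areas}),
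\begin{equation}\label{e: integrals}
\int ds=2V(K),\qquad\int\kappa\,ds=2V(K^\ast).
\end{equation}
The centro-affine length
\[\Omega(K):=\int\kappa^{1/2}ds\]
is invariant under $SL(2)$ and under dilations. The Cauchy-Schwarz inequality and (\ref{e: product}) give
\begin{equation}\label{e: Omega bound}
\Omega(K)^2\leq4V(K)V(K^\ast)\leq8\pi^2.
\end{equation}

Flow (\ref{e: flow}) prescribes the outward normal velocity $-\kappa h$, while the normal velocity of $X$ is $\langle\partial_tX,\nu\rangle=-h\,\partial_tf/f$. So (\ref{e: flow}) is equivalent to
\begin{equation}\label{e: polar}
\partial_tf=\kappa f=f^4(f_{\theta\theta}+f).
\end{equation}
In other words, $\partial_t\log|X|=-\kappa$ along each ray from the origin. Hence, if $K_t$ is a solution, so is $\tau\mapsto\lambda^{-1}\Phi K_{t_0+\lambda^4\tau}$, for any $\lambda>0$ and $\Phi\in SL(2)$.

The following evolution equations are standard; compare \cite{I,NZ}.

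\begin{lemma}\label{lem: evolution}
Let $K_0\in\mathcal{F}^2_e$. The maximal solution of (\ref{e: polar}) starting from $f_{K_0}$ defines bodies $K_t\in\mathcal{F}^2_e$, $t\in[0,T)$, and
\[\partial_t(ds)=-2\kappa\,ds,\qquad\partial_t\kappa=\kappa_{ss}+4\kappa^2,\qquad\frac{d}{dt}V(K_t)=-2V(K_t^\ast).\]
\end{lemma}
\begin{proof}
The first equation is immediate from $\partial_tf=\kappa f$. For the second,
\[\partial_t\kappa=3\kappa^2+f^3\big((\kappa f)_{\theta\theta}+\kappa f\big)=4\kappa^2+f^2(f^2\kappa_\theta)_\theta.\]
By the maximum principle $\kappa$ stays positive, and by uniqueness $f$ stays $\pi$-periodic. Therefore $X$ bounds a body in $\mathcal{F}^2_e$ at each time. The third equation follows from the first and (\ref{e: integrals}).
\end{proof}

\begin{lemma}\label{lem: monotone}
Let $\omega(K):=\max\kappa^{3/4}-\min\kappa^{3/4}$. Along the flow,
\begin{equation}\label{e: key}
\omega(K_t)^2\leq\frac{9\pi^2}{4V(K_t)}\,\frac{d}{dt}\Omega(K_t).
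\end{equation}
In particular, $\Omega(K_t)$ is non-decreasing.
\end{lemma}
\begin{proof}
When $\kappa^{1/2}ds$ is differentiated by Lemma \ref{lem: evolution}, the terms without derivatives cancel. So
\[\frac{d\Omega}{dt}=\frac12\int\kappa^{-1/2}\kappa_{ss}\,ds=\frac14\int\kappa^{-3/2}\kappa_s^2\,ds.\]
A minimum point and a maximum point of $\kappa$ are joined by two arcs, whence $2\omega\leq\int|(\kappa^{3/4})_s|\,ds$. By the Cauchy-Schwarz inequality,
\[\omega^2\leq\frac{9}{64}\int\kappa\,ds\int\kappa^{-3/2}\kappa_s^2\,ds=\frac98V(K_t^\ast)\frac{d\Omega}{dt}.\]
Now apply (\ref{e: product}).
\end{proof}

\section{Long time behavior}\label{sec: long}
The next estimate serves both to continue the solution and to extract limits.

\begin{proposition}\label{prop: regularity}
Let $\{K_t\}_{t\in I}\subset\mathcal{F}^2_e$ be a solution on a bounded interval $I$ of length $|I|>0$. Suppose that $V(K_t)\geq a>0$ on $I$, and that $1/b\leq f(\cdot,t_0)\leq b$ for one $t_0\in I$. Then on the later half of $I$ the functions $f$, $1/f$, and each derivative of $f$ are bounded in terms of $a$, $b$ and $|I|$.
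\end{proposition}
\begin{proof}
Let $C$ denote constants depending only on $a$, $b$ and $|I|$. By (\ref{e: integrals}) and (\ref{e: product}), $\min\kappa\leq V(K_t^\ast)/V(K_t)\leq2\pi^2/a^2$. Hence (\ref{e: key}) gives
\[(\max\kappa)^{3/2}\leq2(\min\kappa)^{3/2}+2\omega^2\leq C+C\frac{d\Omega}{dt}.\]
By (\ref{e: Omega bound}) it follows that $\int_I(\max\kappa)^{3/2}dt\leq C$. So for $t_1<t_2$ in $I$, H\"older's inequality yields
\[0\leq\log f(\theta,t_2)-\log f(\theta,t_1)=\int_{t_1}^{t_2}\kappa\,dt\leq C(t_2-t_1)^{1/3}.\]
Comparing with time $t_0$, we get $1/C\leq f\leq C$ on $I$, and then $|f_\theta|\leq\max f\leq C$. Thus $f$ is bounded in the parabolic space $\mathcal{C}^{2/3}$. Regard (\ref{e: polar}) as a linear equation with coefficient $q=f^4$. By (P2), a $\mathcal{C}^{k+2/3}$ bound for $f$ implies a $\mathcal{C}^{k+2+2/3}$ bound once an arbitrarily short initial piece of the interval is discarded. Induction on $k$ finishes the proof.
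\end{proof}

\begin{corollary}\label{cor: area}
The maximal time $T$ is finite, and $V(K_t)\to0$ as $t\to T$.
\end{corollary}
\begin{proof}
By Lemmas \ref{lem: evolution} and \ref{lem: monotone} and by (\ref{e: Omega bound}),
\[\frac{d}{dt}V(K_t)^2=-4V(K_t)V(K_t^\ast)\leq-\Omega(K_0)^2,\]
so $T<\infty$. Suppose that the decreasing function $V(K_t)$ had a positive limit. By Proposition \ref{prop: regularity}, $f$ would extend to a smooth positive function on $\mathbb{S}^1\times[0,T]$, and (P1) would continue it beyond $T$.
\end{proof}

\subsection{Proof of Theorem A}
Only the convergence remains to be shown. Let $r_+(K):=\max_{x\in K}|x|$. Choose $\Phi_t\in SL(2)$ to minimize $r_+(\Phi K_t)$, which is possible because this quantity tends to infinity with $\|\Phi\|$. Put $\lambda_t:=(V(K_t)/\pi)^{1/2}$. The body $\lambda_t^{-1}\Phi_tK_t$ has area $\pi$, and by John's theorem it lies in $\sqrt2B$. It contains $\frac12B$, since otherwise it would lie in a rectangle of area $2\sqrt2<\pi$.

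Let $t_k\to T$, and abbreviate $\lambda_k=\lambda_{t_k}$. By Corollary \ref{cor: area}, $\lambda_k\to0$. For large $k$,
\[L^k_\tau:=\lambda_k^{-1}\Phi_{t_k}K_{t_k+\lambda_k^4\tau},\qquad\tau\in[-1,0],\]
is a solution that satisfies the hypotheses of Proposition \ref{prop: regularity} with $a=\pi$ and $b=2$. Along a subsequence, the functions $f_{L^k_\tau}$ therefore converge in $\mathcal{C}^\infty(\mathbb{S}^1\times[-\frac12,0])$ to a positive function. As $\Omega(K_t)$ is monotone and bounded, (\ref{e: key}) and the invariance of $\Omega$ give
\[\int_{-1}^0\omega(L^k_\tau)^2\,d\tau\leq\frac{9\pi}{4}\Big(\Omega(K_{t_k})-\Omega(K_{t_k-\lambda_k^4})\Big)\longrightarrow0.\]
So in the limit $\kappa$ is independent of $\theta$ for every $\tau\in[-\frac12,0]$. Let $f$ be the limit function at $\tau=0$. Differentiating the definition of $\kappa$, we find
\[(f^2)_{\theta\theta\theta}+4(f^2)_\theta=2f^{-2}\kappa_\theta=0.\]
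Hence $f^2$ is a linear combination of $1$, $\cos2\theta$ and $\sin2\theta$. That is, $L^k_0$ converges to an origin-centered ellipse $E$ of area $\pi$. The choice of $\Phi_t$ gives $r_+(E)\leq r_+(\Psi E)$ for all $\Psi\in SL(2)$. Taking $\Psi E=B$, we get $E\subseteq B$, and so $E=B$.

Since the sequence $t_k$ was arbitrary, the radial functions of $\lambda_t^{-1}\Phi_tK_t$ tend to $1$ in $\mathcal{C}^\infty$ as $t\to T$. The Gauss maps then tend smoothly to the identity, so the support functions also tend to $1$ in $\mathcal{C}^\infty$. \qed

\section{Stability of the centroid inequality}\label{sec: stability}
Two lemmas prepare the proof of Theorem B. The first is the Blaschke-Santal\'o inequality in $\mathcal{K}^2_e$, together with its stability.

\begin{lemma}\label{lem: Fourier}
Let $M\in\mathcal{K}^2_e$ have area $\pi$, and put $\eta:=1-V(M^\ast)/\pi$. Then $\eta\geq0$, and there is a linear map $A:\mathbb{R}^2\to\mathbb{R}^2$ such that
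\[\big|\,|Ax|-\|x\|_M\big|\leq\sqrt\eta\,\|x\|_M\qquad\text{for all }x\in\mathbb{R}^2.\]
\end{lemma}
\begin{proof}
The statement is $SL(2)$-invariant, so we may assume $M\subseteq\sqrt2B$, that is, $f:=f_M\geq1/\sqrt2$. Define the Lipschitz function
\[z(\theta):=f(\theta)\exp\left(i\int_0^\theta f^{-2}\right).\]
The integral of $f^{-2}$ over any interval of length $\pi$ equals $V(M)=\pi$. Hence $z(\theta+\pi)=-z(\theta)$, and the Fourier series $z=\sum c_ke^{ik\theta}$ contains only odd $k$. Since $|z|=f$ and $|z_\theta|^2=f_\theta^2+f^{-2}$, Parseval's identity and (\ref{e: areas}) give
\[\sum_{k\text{ odd}}(k^2-1)|c_k|^2=\frac{1}{2\pi}\int_0^{2\pi}\big(f^{-2}+f_\theta^2-f^2\big)\,d\theta=\eta.\]
In particular $\eta\geq0$. Put $Ax:=c_1x+c_{-1}\bar x$. The sum of $1/(k^2-1)$ over odd $k$ with $|k|\geq3$ is $1/2$. So the Cauchy-Schwarz inequality yields
\[\big|\,|Ae^{i\theta}|-f(\theta)\big|\leq|Ae^{i\theta}-z(\theta)|\leq\sum_{|k|\geq3}|c_k|\leq\sqrt{\eta/2}\leq\sqrt\eta\,f(\theta).\qedhere\]
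\end{proof}

In the next lemma $K$ need not be symmetric and need not contain the origin.

\begin{lemma}\label{lem: identity}
Let $K\in\mathcal{K}^2$ have area $\pi$. Define $M\in\mathcal{K}^2_e$ by $\|x\|_M=c\,h_{\Gamma K}(ix)$, where $c>0$ is chosen so that $V(M)=\pi$. Then
\begin{equation}\label{e: identity}
\frac{V(\Gamma K)}{V(K)}=\left(\frac{4}{3\pi}\right)^2\frac{\pi}{V(M^\ast)}\left(1+\frac{3D}{2\pi}\right)^2,\qquad D:=\int_{K\triangle M}\big|\|x\|_M-1\big|\,dx.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{e: Cauchy}) and Fubini's theorem,
\begin{equation}\label{e: Fubini}
V(\Gamma K)=\frac{1}{2V(K)}\int_K\int_{\partial\Gamma K}|\langle x,\nu\rangle|\,d\ell\,dx=\frac{2}{V(K)}\int_Kh_{\Gamma K}(ix)\,dx.
\end{equation}
Polar coordinates give $\int_M\|x\|_M\,dx=2\pi/3$. Since $V(K\setminus M)=V(M\setminus K)$,
\[\int_K\|x\|_M\,dx-\frac{2\pi}{3}=\int_{K\setminus M}(\|x\|_M-1)\,dx+\int_{M\setminus K}(1-\|x\|_M)\,dx=D.\]
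Thus $cV(\Gamma K)=\frac43\left(1+\frac{3D}{2\pi}\right)$. On the other hand, $M^\ast$ is a rotation of $c\,\Gamma K$, so $c^2V(\Gamma K)=V(M^\ast)$. Eliminating $c$ gives (\ref{e: identity}).
\end{proof}

\subsection{Proof of Theorem B}
Put $\delta:=4\varepsilon^{2/5}$. If $\delta>1/7$, the claim follows from $d_{\mathcal{BM}}(K,B)\leq2$. So let $\delta\leq1/7$. After a dilation we may assume $V(K)=\pi$. Take $M$ and $D$ from Lemma \ref{lem: identity}, and then $\eta$ and $A$ from Lemma \ref{lem: Fourier}. The hypothesis becomes
\[\frac{1}{1-\eta}\left(1+\frac{3D}{2\pi}\right)^2\leq1+\varepsilon.\]
As $\eta$ and $D$ are non-negative, we obtain $\eta\leq\varepsilon\leq\delta^2$ and $D\leq\pi\varepsilon/3$. In particular, $A$ is invertible.

Let $K':=AK$ and $M':=AM$. Lemma \ref{lem: Fourier} gives
\begin{equation}\label{e: norms}
(1-\delta)\|x\|_{M'}\leq|x|\leq(1+\delta)\|x\|_{M'}.
\end{equation}
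Hence $M'\subseteq\frac87B$, so $|\det A|\leq(8/7)^2$ and
\[\int_{K'\triangle M'}\big|\|x\|_{M'}-1\big|\,dx=|\det A|\,D\leq2\varepsilon=\frac{\delta^{5/2}}{16}.\]
By (\ref{e: norms}), $\|x\|_{M'}\leq1-\delta$ on $(1-2\delta)B$, and $\|x\|_{M'}\geq1+\delta$ outside $(1+3\delta)B$. So the set
\[Z:=\big((1-2\delta)B\setminus K'\big)\cup\big(K'\setminus(1+3\delta)B\big)\]
lies in $K'\triangle M'$, and the integrand is at least $\delta$ on it. Therefore
\begin{equation}\label{e: Z}
V(Z)\leq\delta^{3/2}/16.
\end{equation}

We claim that
\begin{equation}\label{e: inclusions}
(1-3\delta)B\subseteq K'\subseteq(1+4\delta)B.
\end{equation}
Note that in a disk of radius $r\geq1-3\delta$, the chord that cuts off a cap of height $\delta$ has length $2\sqrt{\delta(2r-\delta)}\geq2\sqrt\delta$.

If the first inclusion fails, then $h_{K'}(u)<1-3\delta$ for some unit vector $u$. So $Z$ contains a cap of height $\delta$ of the disk $(1-2\delta)B$. The triangle inscribed in this cap has area at least $\delta^{3/2}$, contrary to (\ref{e: Z}).

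If the second inclusion fails, then $K'$, which contains the origin, contains $(1+4\delta)u$ for some unit vector $u$. It also contains the chord of $(1-3\delta)B$ on the line $\langle x,u\rangle=1-4\delta$. The point and the chord span a triangle in $K'$ of height $8\delta$ and area at least $8\delta^{3/2}$. The part of this triangle where $\langle x,u\rangle>1+3\delta$ lies in $Z$, and it is a similar triangle with ratio $1/8$. Its area is at least $\delta^{3/2}/8$, again contrary to (\ref{e: Z}).

This proves (\ref{e: inclusions}), and consequently
\[d_{\mathcal{BM}}(K,B)\leq\frac{1+4\delta}{1-3\delta}\leq1+\frac{49}{4}\delta=1+49\,\varepsilon^{2/5}.\]
\qed

\begin{remark}\label{rem: sharp}
The exponent $2/5$ cannot be increased, even in $\mathcal{K}^2_e$. We use the customary test body $K=\{x\in B:|x_1|\leq1-\delta\}$ (compare \cite{BM}) and let $\delta\to0$. By (\ref{e: Fubini}), which holds for bodies of any area,
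\[\frac{V(\Gamma K)}{V(K)}=\frac{2}{V(K)^3}\int_K\int_K|\det(x,y)|\,dx\,dy.\]
The set $B\setminus K$ has area $m=O(\delta^{3/2})$, and $|y|\geq1-\delta$ on it. Since $\int_B|\det(x,y)|\,dx=\frac43|y|$, we get
\[\frac{V(\Gamma K)}{V(K)}\leq\frac{2}{(\pi-m)^3}\left(\frac{8\pi}{9}-\frac83(1-\delta)m+m^2\right)=\left(\frac{4}{3\pi}\right)^2\big(1+O(\delta^{5/2})\big).\]
Now let $\lambda=d_{\mathcal{BM}}(K,B)$. By symmetry, $E\subseteq K\subseteq\lambda E$ for an origin-centered ellipse $E$. For $v=(1-\delta,0)$ and $w=(0,\sqrt{2\delta-\delta^2})$ we have $v\pm w\in K$, so the parallelogram law gives
\[\lambda^2\geq\|v\|_E^2+\|w\|_E^2\geq\|v\|_K^2+\|w\|_K^2=1+2\delta-\delta^2.\]
Thus $d_{\mathcal{BM}}(K,B)\geq1+\delta/2$ for small $\delta$, while the deficit is $O(\delta^{5/2})$.
\end{remark}

\end{document}
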